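# Ext-vanishing tests that depend only on the number of simple modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ringel and Xiong proved that over a connected non-self-injective artinian ring Λ with radical square zero and n simple modules, a module M with Extⁱ(M,Λ) = 0 for 1 ≤ i ≤ n+1 is projective. We show that a test depending only on n exists for every finite-dimensional monomial algebra, whatever its dimension or Loewy length: vanishing in the first n²/4 + O(n) degrees forces a module to be Gorenstein projective. The leading term n²/4 is optimal. We also extend the Ringel–Xiong theorem to truncated artinian rings of every Loewy length, with the exact bound.

## 1. Introduction

We use right modules and compose paths from left to right. A *monomial algebra* is a finite-dimensional algebra $A=KQ/I$, where $K$ is a field, $Q$ is a finite quiver, and $I$ is generated by paths of length at least two.

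### Previous results

Chen [C] showed that a connected artin algebra with radical square zero is either self-injective or has no non-projective Gorenstein projective modules. Ringel and Xiong [RX] strengthened this to the theorem quoted in the abstract, and showed that their bound $n+1$ is optimal.

The following is known beyond radical square zero.

- Chen, Shen and Zhou [CSZ] classified the finitely generated Gorenstein projective modules over monomial algebras. They also extended Chen's dichotomy to truncated path algebras of quivers without sinks or sources. Honma and Usui [HU] described the stable category of Gorenstein projective modules over any monomial algebra.
- Marczinzik [M], extending a result of Ringel and Zhang [RZ], proved that a finitely generated module over a monomial algebra $A$ is Gorenstein projective if $\operatorname{Ext}^i(M,A)=0$ for **all** $i\geq1$. Pigeonhole arguments of this kind give a finite test whose length is governed by the number of nonzero paths, that is, by $\dim A$.
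- Zhang and Zhou [ZZ1, ZZ2] gave finite self-extension tests for projectivity over split algebras with radical cube zero and over Igusa–Todorov algebras. The latter include monomial algebras. These tests still assume $\operatorname{Ext}^i(M,A)=0$ for all $i\geq1$.
- For arbitrary algebras there is no finite test, even when $n=1$, by the examples of Jorgensen and Şega [JS].

To my knowledge, no bound depending only on $n$ was known for monomial algebras.

### New results

Put
$$N(n)=\left\lfloor \frac{(n+5)^2}{4}\right\rfloor+3n+2 .$$

**Theorem A.** *Let $A$ be a monomial algebra with $n$ simple modules, and let $M$ be any $A$-module, not necessarily finitely generated. If*
$$\operatorname{Ext}^i_A(M,A)=0\qquad\text{for }1\le i\le N(n),$$
*then $M$ is Gorenstein projective. If, in addition, every finitely generated Gorenstein projective $A$-module is projective, then $M$ is projective.*

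*For $n\ge2$, the number $N(n)$ cannot be replaced by anything smaller than $\lfloor n^2/4\rfloor$, even for algebras of finite global dimension.*

Thus the optimal bound is $n^2/4+O(n)$. We do not determine its linear term.

**Corollary.** *Let $A$ be a monomial algebra with $n$ simple modules, let $N=N(n)$, and let $M$ be finitely generated.*

1. *If $m\geq0$ and $\operatorname{Ext}^i(M,A)=0$ for $m<i\le m+N$, then $M$ has Gorenstein projective dimension at most $m$.*
2. *If $M\neq0$, then $\operatorname{Ext}^i(M,A)\ne0$ for some $0\le i\le N$.*
3. *If $M$ is indecomposable, non-projective and Gorenstein projective, then its $\Omega$-period is at most $N-4$.*
4. *If $\operatorname{Ext}^i(M,M\oplus A)=0$ for $1\le i\le N$, then $M$ is projective.*

*In each statement the leading term $n^2/4$ is optimal.*

Our second theorem contains the Ringel–Xiong theorem in its full ring-theoretic generality. Let $\Lambda$ be a right artinian ring with radical $J$. Put $D=\Lambda/J$ and $V=J/J^2$. For $\ell\geq2$, call $\Lambda$ **$\ell$-truncated** if $J^\ell=0$ and multiplication $V^{\otimes_D i}\to J^i/J^{i+1}$ is bijective for $i<\ell$. Truncated path algebras are examples. The $2$-truncated rings are exactly the right artinian rings with radical square zero.

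**Theorem B.** *Let $\Lambda$ be a connected, non-self-injective, $\ell$-truncated ring with $n$ simple modules. If $\ell\ge3$, assume that its Ext-quiver has no sinks or sources. Put*
$$b(n,\ell)=\left\lfloor\frac{n-1}{\ell}\right\rfloor+\left\lceil\frac{n-1}{\ell}\right\rceil+2 .$$
*Then every finitely generated module $M$ with $\operatorname{Ext}^i(M,\Lambda)=0$ for $1\le i\le b(n,\ell)$ is projective. The bound is optimal for all $n\ge1$ and $\ell\ge2$.*

Since $b(n,2)=n+1$, the case $\ell=2$ is the theorem of [RX].

The proof of Theorem A occupies Sections 2–6. Ext-vanishing produces a chain of perfect pairs of paths, in the sense of [CSZ]. The main work is to bound the length of such a chain using only the number of vertices. Section 7 proves Theorem B independently.

## 2. Perfect pairs and sites

In Sections 2–5, $A=KQ/I$ is monomial and $Q$ has $n$ vertices. Equalities of paths are equalities in $Q$. A path is *nonzero* if it is not in $I$, and $|p|$ denotes its length. Products of paths are written only when they are composable. A *minimal relation* is a path in $I$ all of whose proper subpaths are nonzero.

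Following [CSZ], a pair $(p,q)$ of composable, nontrivial, nonzero paths is **perfect** if, for all nonzero paths $x$ and $y$,
$$px\in I\iff q\text{ is a prefix of }x,\qquad yq\in I\iff p\text{ is a suffix of }y .$$
Then $pq$ is a minimal relation, and each entry of the pair determines the other. The *vertex* of the pair is the common endpoint at which $p$ ends and $q$ starts.

A *successor* of $(p,q)$ is a perfect pair $(q,r)$. Successors and predecessors are unique when they exist. A **chain** is a sequence of perfect pairs $\pi_i=(p_{i-1},p_i)$ indexed by consecutive integers.

For two perfect pairs $(p,q)$ and $(p',q')$ at the same vertex,
$$q\text{ is a prefix of }q'\iff pq'\in I\iff p'\text{ is a suffix of }p. \tag{1}$$
Write $(p,q)\sim(p',q')$ if one of $q,q'$ is a prefix of the other. This is an equivalence relation. For transitivity, the only case to check is that $q$ is a prefix of both $q'$ and $q''$. Then $p'$ and $p''$ are suffixes of $p$, so one is a suffix of the other, and (1) applies.

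We call the equivalence classes **sites**. Each site lies at one vertex. We order it totally by the length of the second entry.

The next two lemmas are elementary. Overlaps of this kind are studied for periodic chains in [HU]. We need them for finite chains.

**Lemma 1.**

(a) *If $(a,bc)$ and $(b,cd)$ are perfect and $c$ is nontrivial, then $(ab,c)$ is perfect and lies in the site of $(b,cd)$.*

(b) *If $(ab,c)$ and $(bc,d)$ are perfect and $b$ is nontrivial, then $(b,cd)$ is perfect and lies in the site of $(ab,c)$.*

*Proof.* In (a), $abc$ is a minimal relation, so $ab$ and $c$ are nonzero.

Let $x$ be nonzero with $abx\in I$. If $bx\in I$, then $cd$ is a prefix of $x$. Otherwise $bc$ is a prefix of $bx$. In both cases $c$ is a prefix of $x$.

Let $y$ be nonzero with $yc\in I$. Then $ycd\in I$, so $y=y'b$. Since $y'bc\in I$, the path $a$ is a suffix of $y'$. This proves (a), and (b) is its left-right dual. ∎

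**Lemma 2.** *Let $\pi_i=(p_{i-1},p_i)$ and $\pi'_j=(p'_{j-1},p'_j)$ be members of two chains, with $\pi_i\sim\pi'_j$.*

(a) *If $\pi_{i+1}$ and $\pi'_{j+1}$ exist, then $p_ip_{i+1}=p'_jp'_{j+1}$.*

(b) *If $\pi_{i-1}$ and $\pi'_{j-1}$ exist, then $p_{i-2}p_{i-1}=p'_{j-2}p'_{j-1}$.*

(c) *If $\pi_{i+2}$ and $\pi'_{j+2}$ exist, they lie in a common site, in the same order as $\pi_i$ and $\pi'_j$. The same holds for $\pi_{i-2}$ and $\pi'_{j-2}$.*

*Proof.* We may assume $p'_j=p_iu$. The path $up'_{j+1}$ is a proper subpath of the minimal relation $p'_jp'_{j+1}$, so it is nonzero. Since $p_i\,up'_{j+1}\in I$, it has $p_{i+1}$ as a prefix. Minimality of $p'_jp'_{j+1}$ now gives $p_{i+1}=up'_{j+1}$. This proves (a), and (1) gives the first half of (c). The remaining assertions are dual. ∎

## 3. The counting argument

For a nonzero path $p$ and a vertex $v$, define
$$h(p)=\max\{|x|:px\notin I\},\qquad H(v)=h(e_v).$$
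If $ab$ is nonzero, then
$$h(a)\ge |b|+h(ab),\qquad h(b)\ge h(ab). \tag{2}$$
In particular, a perfect pair $(p,q)$ at $v$ satisfies $h(p)\le H(v)$ and $h(q)<H(v)$.

A site at $v$ is **light** if $h(p)=H(v)$ for all its members $(p,q)$. Otherwise it is **heavy**. There is at most one heavy site at $v$. Indeed, fix a longest nonzero path $\xi$ starting at $v$. If $h(p)<H(v)$, then $p\xi\in I$, so $q$ is a prefix of $\xi$.

Let $\theta$ be an integer. A perfect pair $(p,q)$ is

- a **$\theta$-ascent** if $h(p)<\theta\le h(q)$;
- a **$\theta$-descent** if $h(p)\ge\theta>h(q)$.

Along any chain, $\theta$-ascents and $\theta$-descents occur alternately, possibly with other pairs between them.

A site at $v$ is **$\theta$-special** if it contains a pair $(p,q)$ with $h(p)<\theta\le H(v)$. Such a site is heavy, and every $\theta$-ascent lies in one. Let $k(\theta)\le n$ be the number of $\theta$-special sites.

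**Lemma 3.** *If there is a $\theta$-special site at $v$, then every pair in a light site at $v$ is a $\theta$-descent.*

*Proof.* Let $(p,q)$ be a pair at $v$ with $h(p)<\theta\le H(v)$, and let $(p',q')$ lie in a light site at $v$. Neither of $q,q'$ is a prefix of the other. Hence $pq'x$ is nonzero whenever $q'x$ is. Therefore
$$h(q')<h(p)<\theta\le H(v)=h(p').\qquad ∎$$

For the rest of this section, let $\Pi$ be a set of perfect pairs in which at most two members have no successor in $\Pi$. Under the successor relation, the finite set $\Pi$ is a disjoint union of cycles and at most two linear strings.

The next lemma is the key estimate.

**Lemma 4.** *For each vertex $w$, at most $k(H(w))+2$ members of $\Pi$ lie in light sites at $w$.*

*Proof.* Put $\theta=H(w)$. Let $\pi\in\Pi$ lie in a light site at $w$. Then $\pi$ is a $\theta$-descent. Write $\pi_0=\pi,\pi_1,\dots$ for its iterated successors in $\Pi$, with $\pi_m=(p_{m-1},p_m)$.

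Call $\pi$ *good* if this sequence has a first $\theta$-ascent $\pi_a$, and $\pi_{a+1}$ also exists in $\Pi$. Only the last descent on a linear string can fail to be good. It therefore suffices to inject the good pairs into the set of $\theta$-special sites.

For a good pair we have
$$h(p_{-1})=\theta,\qquad h(p_j)<\theta\quad(0\le j\le a-1). \tag{3}$$
We use primes for the data of a second good pair.

**Claim.** *Let $\pi\ne\pi'$ be good. If $\pi_m\sim\pi'_{m'}$ with $1\le m\le a+1$ and $1\le m'\le a'+1$, then $m=m'$ and this number is even.*

By symmetry assume $m\geq m'$, and put $e=m-m'$. Then $0\le e\le a$.

Suppose $m'$ is even. Lemma 2(c) gives $\pi_e\sim\pi'_0$. This site is light and lies at $w$, so $h(p_{e-1})=\theta$. By (3), $e=0$, as claimed.

Suppose $m'$ is odd. Then $\pi_{e+1}\sim\pi'_1$, and Lemma 2(b) gives
$$p_{e-1}p_e=p'_{-1}p'_0 .$$
There are three cases, each of which is impossible.

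- If $p_{e-1}$ is a proper prefix of $p'_{-1}$, then $h(p_{e-1})>\theta$ by (2), contradicting (3).
- If $p_{e-1}=p'_{-1}$, then $e=0$ by (3), and so $\pi=\pi'$.
- If $p_{e-1}=p'_{-1}u$ with $u$ nontrivial, then $h(p_{e-1})<\theta$, so $e\ge1$. Apply Lemma 1(a) to $\pi_{e-1}=(p_{e-2},p'_{-1}u)$ and $\pi'_0=(p'_{-1},up_e)$. It shows that $(p_{e-2}p'_{-1},u)$ lies in the light site of $\pi'_0$. Hence $h(p_{e-2})>h(p_{e-2}p'_{-1})=\theta$, contradicting (3).

This proves the claim.

Distinct good pairs $\pi$ give distinct ascents $\pi_a$, since $\pi$ is the last $\theta$-descent preceding $\pi_a$. Group these ascents by site. If $\pi_a$ is the largest in its group, assign to $\pi$ the site of $\pi_a$. This site is $\theta$-special, and this rule assigns no site twice.

Otherwise assign to $\pi$ the site of $\pi_{a+1}$. In this case there is another good pair $\pi'$ with
$$\pi_a=(p,q)<\pi'_{a'}=(p',qu).$$
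By Lemma 2(a), $\pi_{a+1}$ has the form $(q,ur)$. By Lemma 1(a), its site contains $(p'q,u)$. This pair is a $\theta$-ascent, because
$$h(p'q)<h(p')<\theta\le h(qu)\le h(u).$$
So the assigned site is again $\theta$-special.

Since $\pi_a\sim\pi'_{a'}$, the claim shows that $a$ is even. Thus $a+1$ is odd, and the claim shows that the site of $\pi_{a+1}$ is assigned to no other good pair. The assignment is therefore injective. ∎

**Proposition 5.** *If every site contains at most three members of $\Pi$, then $|\Pi|\le N(n)-6$.*

*Proof.* Choose $\theta$ for which $k=k(\theta)$ is maximal. We count the members of $\Pi$ in three groups.

- At most $3n$ lie in heavy sites.
- Those in light sites at the $k$ vertices carrying a $\theta$-special site are $\theta$-descents, by Lemma 3. Since $\Pi$ contains at most $3k$ $\theta$-ascents, it contains at most $3k+2$ $\theta$-descents.
- At each of the other $n-k$ vertices, at most $k+2$ lie in light sites, by Lemma 4.

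Consequently
$$\begin{aligned}|\Pi|&\le 3n+(3k+2)+(n-k)(k+2)\\ &=(k+2)(n-k+3)+3n-4\\ &\le\left\lfloor (n+5)^2/4\right\rfloor+3n-4 .\qquad ∎\end{aligned}$$

## 4. The length of a chain

A chain may visit one site many times, so Proposition 5 need not apply to it directly. We first determine how repeated visits can occur.

Let $\pi_1,\dots,\pi_T$ be a chain of pairwise distinct pairs, with $\pi_i=(p_{i-1},p_i)$. For $\varepsilon\in\{0,1\}$, let $\delta_\varepsilon$ be the least positive integer $\delta$ such that $\pi_i\sim\pi_{i+\delta}$ for some $i\equiv\varepsilon\pmod2$. Put $\delta_\varepsilon=\infty$ if there is none. By Lemma 2(c),
$$\pi_i\sim\pi_{i+\delta_\varepsilon}\qquad\text{for all }i\equiv\varepsilon\pmod 2\text{ with }1\le i\le T-\delta_\varepsilon. \tag{4}$$
Thus the next visit to the site of $\pi_i$, if there is one, occurs at $i+\delta_\varepsilon$, where $\varepsilon$ is the parity of $i$.

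We use the following form of the Fine–Wilf theorem [FW]: *a word with periods $L$ and $L'$ and length at least $L+L'$ has period $\gcd(L,L')$.*

**Lemma 6.** $T\le\delta_0+\delta_1+1$.

*Proof.* Suppose $T\ge\delta_0+\delta_1+2$. Regard $W=p_0p_1\cdots p_T$ as a word in the arrows. Put $x_i=|p_0\cdots p_{i-1}|$, so that $p_i$ occupies the interval $[x_i,x_{i+1}]$. By Lemma 2(a), the number
$$L_\varepsilon=x_{i+\delta_\varepsilon}-x_i$$
is the same for all $i$ in (4).

We will find $d>0$ such that
$$\pi_1\sim\pi_{1+d}\qquad\text{and}\qquad x_{1+d}-x_1=x_{2+d}-x_2. \tag{5}$$
Then $|p_1|=|p_{1+d}|$, so $\pi_1=\pi_{1+d}$, a contradiction.

*Case 1: $\delta_0$ and $\delta_1$ are odd.* Starting from $i=1$ or $i=2$, two applications of (4) lead to $i+\delta_0+\delta_1$, with total displacement $L_0+L_1$. So (5) holds with $d=\delta_0+\delta_1$.

*Case 2: $\delta_\varepsilon$ is even and $\delta_{\varepsilon'}$ is odd, where $\{\varepsilon,\varepsilon'\}=\{0,1\}$.* For the index $i\in\{1,2\}$ of parity $\varepsilon'$, (4) gives
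$$\pi_i\sim\pi_{i+\delta_{\varepsilon'}}\sim\pi_{i+\delta_{\varepsilon'}+\delta_\varepsilon}\sim\pi_{i+\delta_\varepsilon}.$$
The total displacement is $L_{\varepsilon'}+L_\varepsilon-L_{\varepsilon'}=L_\varepsilon$. For the other index in $\{1,2\}$, the same conclusion follows directly from (4). So (5) holds with $d=\delta_\varepsilon$.

*Case 3: $\delta_0=2a$ and $\delta_1=2b$.* Apply Lemma 2(a),(b) to all the equivalences (4). This shows that the subword $W[x_1,x_T]$ has periods $L_0$ and $L_1$. Its length is at least
$$(x_{1+\delta_1}-x_1)+(x_{2+\delta_1+\delta_0}-x_{2+\delta_1})=L_1+L_0 .$$
It therefore has period $g=\gcd(L_0,L_1)$. Extend it to a two-sided infinite word $Z$ of period $g$.

Define a partial function on $\mathbb Z$ by setting $f(x)=y$ when $Z[x,y]$ is a minimal relation. No minimal relation properly contains another, so $f$ is well defined and strictly increasing. It commutes with translation by $g$. Also $f(x_i)=x_{i+2}$ for $1\le i\le T-2$. Hence
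$$f^b(x_1)=x_1+L_1,\qquad f^a(x_2)=x_2+L_0,$$
and all iterates of $f$ are defined at $x_1$ and $x_2$.

We now use the usual rotation-number argument. Applying $f^{mab}$ to $x_1<x_2<f(x_1)$ gives
$$x_1+maL_1<x_2+mbL_0<f(x_1)+maL_1$$
for every $m\geq1$. Thus $aL_1=bL_0$.

If $f^b(x_2)>x_2+L_1$, iteration gives $f^{ab}(x_2)>x_2+aL_1=x_2+bL_0$, which is false. The opposite strict inequality is excluded in the same way. So $x_{2+\delta_1}=x_2+L_1$, and (5) holds with $d=\delta_1$. ∎

**Theorem 7.** *A chain of pairwise distinct perfect pairs has at most $N(n)-4$ members.*

*Proof.* Keep the notation above, put $t=T-1$, and discard $\pi_T$. By Lemma 6, $t\le\delta_0+\delta_1$. If no site contains more than three of $\pi_1,\dots,\pi_t$, Proposition 5 finishes the proof.

Otherwise, let $i_1<i_2<i_3<i_4$ be four consecutive visits to one site. Since $i_4-i_1<\delta_0+\delta_1$, the indices $i_1,i_2,i_3$ have the same parity $\varepsilon$. Put $\delta=\delta_\varepsilon$, $\delta'=\delta_{1-\varepsilon}$ and $s=t-\delta$. Then $\delta$ is even and $3\delta<t$, so
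$$\delta'\ge s>2\delta. \tag{6}$$

Call indices of parity $\varepsilon$ *major*, and the others *minor*. A major and a minor index never share a site. If they did, there would be two consecutive visits of different parity. As $\delta$ is even, these would be a minor index $j$ followed by the major index $j+\delta'$. But then $j+\delta'-\delta$ would be a visit strictly between them, by (4) and (6).

We now replace the chain by a set of almost the same size that meets each site at most three times.

*Construction.* Consider the two chains $(\pi_i)_{1\le i\le s}$ and $(\pi_{i+\delta})_{1\le i\le s}$. By Lemma 2(c), we can name them, in one order or the other,
$$\alpha_i=(a_{i-1},a_i),\qquad\beta_i=(b_{i-1},b_i),$$
so that $\alpha_i<\beta_i$ for every major $i$. For such $i$, write $b_i=a_iu_i$ with $u_i$ nontrivial.

Let $j$ be minor with $1<j<s$. Lemma 2(a) gives $a_j=u_{j-1}b_j$. Apply Lemma 1(a) to $\beta_{j-1},\alpha_j$, and Lemma 1(b) to $\beta_j,\alpha_{j+1}$. We obtain perfect pairs
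$$\widetilde\alpha_j=(b_{j-2}a_{j-1},\,u_{j-1}),\qquad \widetilde\beta_j=(u_{j-1},\,b_ja_{j+1}).$$
They lie in the sites of $\alpha_j$ and $\beta_j$ respectively, with $\widetilde\alpha_j<\alpha_j$ and $\widetilde\beta_j>\beta_j$. These new pairs form one chain
$$\dots,\widetilde\alpha_j,\widetilde\beta_j,\widetilde\alpha_{j+2},\widetilde\beta_{j+2},\dots .$$
Let $\Pi$ be the union of this chain and $\{\pi_1,\dots,\pi_{2\delta}\}$. At most two members of $\Pi$ have no successor in $\Pi$.

The members of $\Pi$ in major sites are the $\delta$ pairs $\pi_i$ with $i\le2\delta$ major. Every other member is attached to a minor index $j\in[1,t]$ and lies in the site of $\pi_j$. The pairs attached to $j$ are:

- $\pi_j$ itself, if $j\le2\delta$;
- one new pair, if $1<j<s$;
- another new pair, if $\delta+1<j<t$.

For fixed $j$ these pairs are distinct. The new pairs differ from $\pi_j$, and if both occur, one is smaller than $\pi_j$ and the other is larger.

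*Each site contains at most three members of $\Pi$.* A major site contains at most two. A site with just one minor index contains at most three. Suppose minor indices $j<j'$ share a site. Then $j'-j\ge s$, so $j\le\delta$ and $j'>s>2\delta$. Hence at most two pairs are attached to $j$, and at most one to $j'$. Three minor indices cannot share a site, since $2s>t$.

*The set $\Pi$ has at least $t-1$ members.* By (6), the minor indices in $[1,s]$ lie in distinct sites. Each has at least two attached pairs, except that $j=1$ and $j=s$, if minor, have at least one. These lower bounds add up to $s-1$, since each of the $s-1$ sets $\{i,i+1\}\subseteq[1,s]$ contains exactly one minor index. Including the major pairs gives
$$|\Pi|\ge\delta+s-1=T-2 .$$

Proposition 5 now gives $T\le N(n)-4$. ∎

## 5. From Ext-vanishing to chains

A path is **perfect** if it occurs in a cycle of perfect pairs. We use three published results.

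- **[ZH].** Over a monomial algebra, the second syzygy of any module is a direct sum of modules $pA$, with $p$ a nontrivial nonzero path.
- **[CSZ, Theorem 4.1].** The map $p\mapsto pA$ is a bijection from the perfect paths to the isomorphism classes of finitely generated indecomposable non-projective Gorenstein projective modules.
- **[H, Theorems 2.5 and 2.20].** Direct sums and summands of Gorenstein projective modules are Gorenstein projective. If a nonzero module $M$ has finite Gorenstein projective dimension, this dimension is the largest $i$ such that $\operatorname{Ext}^i(M,P)\ne0$ for some projective $P$.

For a nonzero path $p$ ending at $v$, let $R(p)$ be the set of prefix-minimal nonzero paths $q$ with $pq\in I$. There is an exact sequence
$$0\longrightarrow\bigoplus_{q\in R(p)}qA\longrightarrow e_vA\longrightarrow pA\longrightarrow0. \tag{7}$$
The next lemma is a one-step version of the argument behind the classification in [CSZ].

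**Lemma 8.** *Suppose $pA$ is not projective and $\operatorname{Ext}^1(pA,A)=0$. Then $R(p)$ consists of one path $q$, and $qA$ is not projective. If also $R(q)=\{r\}$, then $(q,r)$ is perfect.*

*Proof.* The set $R(p)$ is nonempty. Every homomorphism from the kernel in (7) to $A$ is left multiplication by an element of $Ae_v$.

If $q\ne q'$ both lay in $R(p)$, there would be $z\in Ae_v$ with $zq=q$ and $zq'=0$ in $A$. The first equation forces the coefficient of $e_v$ in $z$ to be $1$, and the second forces it to be $0$. Hence $R(p)=\{q\}$. If $qA$ were projective, (7) would split, so $qA$ is not projective.

Suppose $R(q)=\{r\}$, and let $y$ be a nonzero path with $yr\in I$. Then $q\mapsto y$ defines a homomorphism $qA\to A$. Hence $y\in Aq$, so $q$ is a suffix of $y$. Thus $(q,r)$ is perfect. ∎

**Proof of the upper bound in Theorem A.** Write $N=N(n)$ and decompose $\Omega^2M$ as in [ZH]. Each non-projective summand $pA$ satisfies
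$$\operatorname{Ext}^i(pA,A)=0\qquad(1\le i\le N-2).$$
Repeated use of Lemma 8 gives paths $p_0,\dots,p_{N-3}$ with $\Omega^{i+1}(pA)\cong p_iA$. It also shows that $(p_{i-1},p_i)$ is perfect for $1\le i\le N-3$.

By Theorem 7, two of these $N-3$ pairs coincide. Predecessors are unique, so the first pair lies on a cycle. Thus $p_0$ is perfect, and $\Omega(pA)$ is Gorenstein projective. It follows that $\Omega^3M$ is Gorenstein projective, so $M$ has Gorenstein projective dimension at most $3$.

Since $A$ is finite-dimensional, a free module $K^{(X)}\otimes_K A$ is a direct summand of $K^X\otimes_KA\cong A^X$. Hence $\operatorname{Ext}^i(M,P)=0$ for $1\le i\le3$ and every projective $P$. By [H], $M$ is Gorenstein projective.

If every finitely generated Gorenstein projective module is projective, there are no perfect paths. The argument then shows that $\Omega^2M$ is projective. A Gorenstein projective module of finite projective dimension is projective. ∎

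**Proof of statements 1–4 of the Corollary.**

1. Apply Theorem A to $\Omega^mM$.
2. If the groups vanish for $1\le i\le N$, then $M$ is Gorenstein projective. It embeds in a projective module, so $\operatorname{Hom}(M,A)\ne0$.
3. By [CSZ], $M\cong pA$ for a perfect path $p$. Apply Theorem 7 to its cycle of perfect pairs, and use (7).
4. By Theorem A, $M$ is Gorenstein projective. A non-projective indecomposable summand $X$ would satisfy $\Omega^dX\cong X$ for some $1\le d\le N$. Then $\operatorname{Ext}^d(X,X)\cong\operatorname{Ext}^1(\Omega^{d-1}X,\Omega^dX)\ne0$, a contradiction. ∎

## 6. Optimality of the leading term

Let $n\ge2$, and put $a=\lfloor n/2\rfloor$, $b=\lceil n/2\rceil$ and $m=ab=\lfloor n^2/4\rfloor$. Take the $n$ vertices
$$u_0,\dots,u_a,\qquad w_1,\dots,w_{b-1}.$$
For each $j=1,\dots,a$, add $b$ new arrows forming a path
$$u_{j-1}\to w_1\to\cdots\to w_{b-1}\to u_j .$$
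Concatenate these paths and call the arrows $\gamma_1,\dots,\gamma_m$, in order. Let $I$ be generated by the paths $\gamma_i\gamma_{i+1}$ for $1\le i<m$.

No $u_j$ is an interior vertex of a nonzero path. So nonzero paths have length at most $b$, and $A=KQ/I$ is finite-dimensional. We have $\Omega(\gamma_iA)\cong\gamma_{i+1}A$ for $i<m$, and $\gamma_mA$ is projective. As $\operatorname{rad}A=\bigoplus_i\gamma_iA$, the algebra has finite global dimension.

Let $S$ be the simple module at the source $v_0=u_0$, and let $v_i$ be the end of $\gamma_i$. The minimal projective resolution of $S$ has terms $e_{v_i}A$ for $0\le i\le m$. Its $A$-dual is
$$0\to Ae_{v_0}\xrightarrow{\ \cdot\gamma_1\ }Ae_{v_1}\xrightarrow{\ \cdot\gamma_2\ }\cdots\xrightarrow{\ \cdot\gamma_m\ }Ae_{v_m}\to0 .$$
Multiplication by $\gamma_1$ is injective, the kernel of multiplication by $\gamma_{i+1}$ is $A\gamma_i$, and multiplication by $\gamma_m$ is not surjective. Thus
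$$\operatorname{Ext}^i(S,A)=0\quad(0\le i<m),\qquad \operatorname{Ext}^m(S,A)\ne0 .$$
In particular, $S$ is not Gorenstein projective. It is injective, so it has no self-extensions in positive degrees. This proves the lower bound in Theorem A and the optimality assertions for statements 1, 2 and 4 of the Corollary.

For statement 3, identify $u_0$ with $u_a$ and add the relation $\gamma_m\gamma_1$. The resulting finite-dimensional algebra has $n-1$ vertices, and its arrows form one cycle of perfect pairs. By [CSZ], $\gamma_1A$ is Gorenstein projective of period exactly $\lfloor n^2/4\rfloor$. ∎

## 7. Proof of Theorem B

The hypotheses and conclusion are Morita invariant, so assume that $\Lambda$ is basic, with primitive idempotents $e_v$. Its quiver has an arrow $v\to w$ when $e_vVe_w\neq0$. All tensor products below are over $D$. Put
$$X(v,a)=e_v\Lambda/e_vJ^a\qquad(1\le a\le\ell-1).$$

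**Step 1: syzygies.** We show that every submodule $U\subseteq PJ$, with $P$ finitely generated projective, is a direct sum of modules $X(v,a)$. This is well known for truncated path algebras.

Let $U_i$ be the image of $U\cap PJ^i$ in $PJ^i/PJ^{i+1}$. Then $U_0=0$. Since $\Lambda$ is truncated and $D$ is semisimple, multiplication $U_{i-1}\otimes V\to U_i$ is injective for $1\le i<\ell$. Choose a complement $C_i$ to its image. Inductively,
$$U_i\cong\bigoplus_{1\le j\le i}C_j\otimes V^{\otimes(i-j)}\qquad(i<\ell).$$
Lift a basis of each $C_je_v$ over $e_vDe_v$ to $(U\cap PJ^j)e_v$. Each lift is killed by $J^{\ell-j}$, so it defines a map $X(v,\ell-j)\to U$. Place the generator of this summand in degree $j$. The sum of all these maps is then an isomorphism on associated graded modules. The filtrations are finite, so it is an isomorphism.

In particular, $e_vJ^a$ is a direct sum of modules $X(w,\ell-a)$, one for each simple summand of $e_vV^{\otimes a}$.

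**Step 2: one vanishing group.** Call an arrow $v\to w$ *rigid* if $e_vV=e_vVe_w=Ve_w$ and this bimodule is one-dimensional on both sides. It is then the only arrow leaving $v$ and the only arrow entering $w$.

*Suppose $X=X(v,a)$ is not projective and $\operatorname{Ext}^1(X,\Lambda)=0$. We claim that $\Omega X\cong X(w,\ell-a)$ is not projective, and that there is a path of $a$ rigid arrows from $v$ to $w$.*

Every endomorphism of $\Omega X=e_vJ^a$ extends to $e_v\Lambda$. Thus $\operatorname{End}(\Omega X)$ is a quotient of the local ring $e_v\Lambda e_v$, and $\Omega X$ is indecomposable. By Step 1,
$$\Omega X=x\Lambda\cong X(w,\ell-a)$$
for some $x\in e_vJ^ae_w$ corresponding to the standard generator, and $e_vV^{\otimes a}$ is a simple right $D$-module. The module $\Omega X$ is not projective, since otherwise the projective cover of $X$ would split.

Every $y\in J^ae_w$ is killed on the right by $J^{\ell-a}$. So $x\mapsto y$ defines a homomorphism $\Omega X\to\Lambda$. It extends to $e_v\Lambda$, whence $y\in\Lambda x$. Therefore $V^{\otimes a}e_w$ is a simple left $D$-module. This proves the claim when $a=1$.

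If $a\ge2$, then $\ell\ge3$, so there are no sinks or sources. Tensoring with $V$, on either side, therefore sends nonzero $D$-modules to nonzero modules. It follows that $e_vV^{\otimes i}$ and $V^{\otimes i}e_w$ are simple for all $i\le a$.

Hence there is a unique path $v=v_0\to\cdots\to v_a=w$ of length $a$ starting at $v$, and it is also the unique path of length $a$ ending at $w$. Moreover, $e_{v_i}V$ is simple for $i<a$, and $Ve_{v_i}$ is simple for $i>0$. So all arrows of this path are rigid.

**Step 3: the bound.** Put $b=b(n,\ell)$. Suppose $M$ is not projective and $\operatorname{Ext}^i(M,\Lambda)=0$ for $1\le i\le b$. Then $\Omega M$ is not projective. By Step 1 it has a non-projective summand $X(v,a)$, whose Ext groups into $\Lambda$ vanish in degrees $1,\dots,b-1$.

Applying Step 2 successively $b-1$ times gives a path of rigid arrows of length
$$a+(\ell-a)+a+\cdots\qquad(b-1\text{ terms}).$$
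If $n-1=t\ell$ for an integer $t$, there are $2t+1$ terms, with sum at least $t\ell+1=n$. Otherwise there are $2\lceil(n-1)/\ell\rceil$ terms, with sum $\ell\lceil(n-1)/\ell\rceil\ge n$.

The path therefore contains a cycle of rigid arrows. Such a cycle is a connected component of the quiver, and so is the whole quiver. All indecomposable left and right projective modules are then uniserial of length $\ell$. Thus $\Lambda$ is a serial ring with cyclic quiver and constant Kupisch series, and hence is self-injective. This contradicts the hypothesis.

**Step 4: optimality.** Let $Q$ consist of the line $0\to1\to\cdots\to n-1$ and two arrows from $n-1$ to $0$. Let $\Lambda$ be $KQ$ modulo all paths of length $\ell$. The quiver has no sinks or sources. The ring is not self-injective, because $e_{n-1}\Lambda$ has non-simple socle.

Let $x$ be a subpath of the line, from $v$ to $w$, of length $a$ with $1\le a<\ell$. Then
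$$\Omega X(v,a)=x\Lambda\cong X(w,\ell-a).$$
The elements of $\Lambda e_w$ killed on the right by $J^{\ell-a}$ form $J^ae_w=\Lambda x$. Hence $\operatorname{Ext}^1(X(v,a),\Lambda)=0$.

The first $b-2$ terms of the sequence $1,\ell-1,1,\ell-1,\dots$ have sum at most $n-1$. Therefore the non-projective simple module $S=X(0,1)$ satisfies
$$\operatorname{Ext}^i(S,\Lambda)=0\qquad(1\le i\le b-2).$$
A path of length $\ell-1$ ending at $0$ gives an embedding of $S$ in $\Lambda$. So a basis of $\operatorname{Hom}(S,\Lambda)$ defines an exact sequence
$$0\to S\to\Lambda^r\to M\to0$$
in which every map $S\to\Lambda$ extends to $\Lambda^r$. The module $M$ is not projective, and $\operatorname{Ext}^i(M,\Lambda)=0$ for $1\le i\le b-1$. ∎
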